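\documentclass[aps,prb,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{An exactly solvable model of level statistics for the many-body localization crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectra in the crossover to many-body localization are described by short-range plasma models with
a repulsion exponent $\beta$ and an interaction range $h$, or by weighted mixtures of them. For $h>1$
these models have been solved only at integer $\beta$ and $h$, at a cost that grows rapidly with $h$.
We construct ensembles with the same level repulsion $s^\beta$ and the same compressibility
$\chi=1/(1+\beta h)$ that are exactly solvable for all real $0<\beta\le1$ and $h>1/2$. Their joint
probability density is a product of two Pfaffians. Every correlation function is expressed through
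three explicit one-dimensional integrals, the form factor is a single integral, and the spacing
distribution follows from a Fredholm determinant. The spacing tail is shown to decay at least at the
rate $1+\beta h$, with equality for $\beta=1$ and for almost every other $\beta$. The family contains
the semi-Poisson statistics and tends to the Gaussian orthogonal ensemble at $\beta=1$, $h\to\infty$.
A third parameter connects each member to the Poisson limit. The resulting weighted model is explicit
at every interaction range.
\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of random matrix theory comes from the fact that its basic ensembles can be
solved. Gaudin, Mehta and Dyson expressed all level correlations of the Gaussian ensembles through a
few explicit kernels \cite{Mehta}. A measured spectrum can therefore be compared with a formula, on
any energy scale. The same holds trivially for the Poisson statistics (PS) of uncorrelated levels.

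Between these limits much less is known. At the Anderson transition, level repulsion coexists with an
exponential tail of the spacing distribution $P(s)$ and with a number variance that grows linearly,
$\Sigma^2(L)\approx\chi L$ \cite{Shklovskii,BGS}. The crossover from the Gaussian orthogonal ensemble
(GOE) to PS that accompanies many-body localization (MBL) \cite{Oganesyan} adds one more feature.
The repulsion exponent in $P(s)\sim s^\beta$ that fits the data decreases continuously from one to
zero \cite{Serbyn,Buijsman}.

Sierant and Zakrzewski captured all three features, together with sample-to-sample fluctuations, by a
weighted mixture of short-range plasma models \cite{SZ19}. They later showed that a single plasma model
with real parameters $\beta$ and $h$ also describes the data well \cite{SZ20}. The price of these
descriptions is solvability. The formulas of Ref.~\cite{SZ19} stop at $h=5$, and the non-integer models
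of Ref.~\cite{SZ20} are sampled by Monte Carlo methods.

In this work we remove that restriction by changing the building block. We introduce a
\emph{Pfaffian plasma model} (PPM), prove that its weight is nonnegative, and compute its correlation
functions in the thermodynamic limit. To our knowledge it is the first solvable ensemble in which a
fractional repulsion exponent and the compressibility can be prescribed separately, and which contains
the GOE, semi-Poisson and Poisson statistics. The results are stated in
Secs.~\ref{sec:model}--\ref{sec:weighted}, and the longer proofs are given in the Appendices.
No simulations are used.

\section{Models of intermediate level statistics}

\noindent{\it Short-range plasma models.}
The short-range plasma model (SRPM) has the joint probability density function (JPDF)
\begin{equation}
\mathcal P_{\rm SRPM}\propto\prod_i\prod_{j=1}^{h}|x_{i+j}-x_i|^\beta .
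\label{srpm}
\end{equation}
It has repulsion exponent $\beta$, tail exponent $1+\beta h$, and $\chi=1/(1+\beta h)$ \cite{BGS}.
For $h=1$ the spacings are independent gamma variables. For integer $\beta$ and $h>1$ the model reduces
to a matrix eigenproblem whose dimension grows rapidly with $h$ \cite{BGS,SZ19}. A mean-field
approximation is also available \cite{Pandey}.

\noindent{\it The weighted and $\beta$-$h$ models.}
The weighted SRPM \cite{SZ19} mixes the densities \eqref{srpm}. Its weights are fixed by the distribution
of the sample-averaged gap ratio $r_S$. The $\beta$-$h$ model \cite{SZ20} extends \eqref{srpm} to real $h$.
Its fits to the disordered XXZ chain include $(\beta,h)=(0.90,3.60)$, $(0.46,1.70)$ and $(0.18,1.30)$.
No solution is known at such points.

\noindent{\it Other solvable ensembles.}
The Gaudin gas \cite{Gaudin}, the Moshe--Neuberger--Shapiro ensemble \cite{MNS} and the critical invariant
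ensembles \cite{Nishigaki} have a tunable compressibility, but their solvable cases have integer repulsion.
The $\beta$-Gaussian ensemble \cite{Buijsman} has any repulsion exponent, but $\chi=0$.

\noindent{\it Pfaffian ensembles.}
Our construction uses known algebra. Pfaffian factors in a JPDF appear in the GOE--GUE transition
\cite{MehtaPandey}. Pfaffian weights lead to Pfaffian correlations \cite{Rains,BorodinRains}, and
thermal occupation factors arise in this way for free boundary Schur processes \cite{Betea}.
What has to be supplied is a pair of kernels that gives a nonnegative weight with the required
exponents. Our positivity proof builds on the Pfaffian form of Ising boundary correlations \cite{GBK}.
Related results on the line were recently obtained for decreasing convex kernels \cite{Johnson} and for
odd integer powers \cite{Ma}. We need the ring, and growing kernels with arbitrary real exponent.

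\section{The Pfaffian plasma model}
\label{sec:model}

Consider an even number $N$ of levels on a ring of length $M$. For $\gamma>-1$ and $m\ge0$ define
\begin{equation}
F_\gamma(k)=\frac{1}{k\,(k^2+m^2)^{\gamma/2}},\qquad
f_\gamma(x)=\frac2M\sum_{k>0}F_\gamma(k)\sin kx ,
\label{f}
\end{equation}
where $k$ runs over the odd multiples of $\pi/M$. Given $0<\beta\le1$ and $h>1/2$, set
\begin{equation}
a=1+\beta(2h-1),\qquad d=\beta-1,\qquad p=1+\beta h .
\end{equation}
The PPM assigns to $0\le x_1<\dots<x_N<M$, with $N=0,2,4,\dots$, the JPDF
\begin{equation}
\mathcal P(x_1,\dots,x_N)=\Xi^{-1}\,\Pf\big[f_a(x_j-x_i)\big]\,\Pf\big[f_d(x_j-x_i)\big].
\label{jpdf}
\end{equation}
The Pfaffians are $N\times N$, with zero diagonal.

The exponents are chosen for the following reason. Since $a>1$, the first Pfaffian vanishes linearly when
two levels meet, while $f_d(x)\sim x^{\beta-1}$. Their product gives the repulsion $x^\beta$. At $m=0$ the
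product is homogeneous in $(x_1,\dots,x_N,M)$ of degree $(a+d)N/2=\beta hN$, as is \eqref{srpm}.
The case $m=0$ is therefore the counterpart of the $\beta$-$h$ model.

A Pfaffian is an alternating sum, so it is not evident that \eqref{jpdf} is a probability density.
We prove in Appendix~\ref{app:pos} that \emph{both factors are nonnegative for every $N$}.

To state the solution, introduce
\begin{equation}
t(k)=\frac{1}{k^2(k^2+m^2)^{\beta h}},\qquad n(k)=\frac{t(k)}{1+t(k)},\qquad
\omega(k)=k\,(k^2+m^2)^{(\beta-1)/2},
\end{equation}
and the three functions
\begin{equation}
S(x)=\int_0^\infty\!\frac{\dd k}{\pi}\,n\cos kx,\qquad
U(x)=\int_0^\infty\!\frac{\dd k}{\pi}\,\omega\,n\sin kx,\qquad
V(x)=\int_0^\infty\!\frac{\dd k}{\pi}\,\frac{1-n}{\omega}\sin kx ,
\label{SUV}
\end{equation}
with $V(0)=0$. The normalization is $\Xi=\prod_{k>0}[1+t(k)]$. As $M\to\infty$, \emph{the levels converge
to a stationary point process of density $\rho=S(0)$, whose $l$-point correlation functions are}
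\begin{equation}
R_l(x_1,\dots,x_l)=\Pf\begin{bmatrix}-U(x_i-x_j)&S(x_i-x_j)\\-S(x_i-x_j)&V(x_i-x_j)\end{bmatrix}_{i,j=1}^{l}.
\label{Rl}
\end{equation}
This is proved in Appendix~\ref{app:corr}. In particular,
\begin{equation}
R_2(x)=\rho^2-S(x)^2+U(x)V(x).
\label{R2}
\end{equation}
The density is constant, so unfolding is just the rescaling $s=\rho x$. For $m=0$,
\begin{equation}
n(k)=\frac1{1+|k|^{2p}},\qquad \omega(k)=\sgn(k)\,|k|^\beta,\qquad \rho=\frac{1}{2p\sin(\pi/2p)} .
\end{equation}

Appendix~\ref{app:corr} also gives the behavior of the kernels. For $x\to\infty$,
\begin{equation}
S=O(x^{-3}),\qquad U=O(x^{-1-\beta}),\qquad V=O(x^{-2}).
\label{large}
\end{equation}
For $x\to0^+$ there is an $\eta>1$ such that
\begin{equation}
S=\rho-O(x^\eta),\qquad U=U'(0)\,x+o(x),\qquad V=\frac{x^{\beta-1}}{2\Gamma(\beta)\sin(\pi\beta/2)}+O(x),
\label{small}
\end{equation}
where $U'(0)=\pi^{-1}\int_0^\infty k\,\omega\,n\,\dd k$ is finite and positive.

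\section{Level spacing distribution and number variance}

\subsection{Form factor and number variance}

The unfolded cluster function is $Y_2=(S^2-UV)/\rho^2$, and the form factor is
$K(\tau)=1-\int Y_2(s)e^{2\pi i\tau s}\dd s$. Put $q=2\pi\rho\tau$. Since $\omega$ is odd and
$2\pi\rho=\int_{-\infty}^\infty n\,\dd k$, the convolution theorem gives
\begin{equation}
K(\tau)=\frac1{2\pi\rho}\int_{-\infty}^{\infty}\dd k\;n(k)\,\big[1-n(k-q)\big]
\left[1+\frac{\omega(k)}{\omega(k-q)}\right].
\label{K}
\end{equation}
The number variance is $\Sigma^2(L)=L-2\int_0^L(L-s)Y_2(s)\dd s$. By \eqref{large}, $Y_2$ has a finite
first moment, so
\begin{equation}
\Sigma^2(L)=\chi L+2\int_0^\infty sY_2(s)\,\dd s+o(1),\qquad
\chi=K(0)=\frac{2\int_0^\infty n(1-n)\,\dd k}{\int_0^\infty n\,\dd k}.
\label{Sigma}
\end{equation}
For $m=0$ we have $n(1-n)=-kn'/2p$. An integration by parts gives
\begin{equation}
\chi=\frac1{1+\beta h},
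\end{equation}
which is the SRPM value.

The approach to the plateau $K(0)=\chi$ takes a simple form at $m=0$ and large $h$. Put $\tau=y/p$ and
$|k|=1+v/2p$ in \eqref{K}. Then $\rho\to1/\pi$ and $n\to1/(1+e^{v})$, and the last bracket tends to $2$.
The integrand is exponentially small in $|v|$, uniformly in $p$. The $v$-integrals near $k=1$ and $k=-1$ give
$4y/(e^{4y}-1)$ and $4y/(1-e^{-4y})$. Adding them,
\begin{equation}
\lim_{h\to\infty}\,\chi^{-1}K(\chi y)=2y\coth 2y .
\label{coth}
\end{equation}
This is the form known from the finite-temperature description of critical statistics \cite{KT}.
Here it holds \emph{for every $\beta$}. The ramp has the GOE slope $K\approx2\tau$ even when the repulsion
is fractional. In the $\beta$-Gaussian ensemble, by contrast, lowering $\beta$ changes the form factor at all
times before the Heisenberg time \cite{SZ20}.

\subsection{Spacing distribution and level repulsion}

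Let $G(s)$ be the probability that an unfolded interval of length $s$ contains no level, so that $P(s)=G''(s)$.
Regard $S$, $U$ and $V$ as convolution operators on $I=[-\ell/2,\ell/2]$, where $\ell=s/\rho$.
Let $S_+$ and $S_-$ be the restrictions of $S$ to even and odd functions. Appendix~\ref{app:gap} shows that
\begin{equation}
G(s)=\det(1-S_+)\,\det\!\big[1-S_--V(1-S_+)^{-1}U\big].
\label{G}
\end{equation}
The second determinant acts on odd functions. It equals one at $\beta=1$.

Inclusion--exclusion gives, for $x=s/\rho$,
\begin{equation}
0\le R_2(x)-\rho^2P(s)\le\int_0^xR_3(0,y,x)\,\dd y .
\end{equation}
The terms of $R_3$ that contain only $S$ add up to $\det[S(x_i-x_j)]$. This matrix is positive semidefinite,
so its determinant is at most $\rho[\rho^2-S(x)^2]$. Every other term contains one $S$, one $U$ and one $V$.
By \eqref{small} the integral is therefore $O(x^{1+\beta})$, and \eqref{R2} yields
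\begin{equation}
P(s)=C s^\beta\,[1+o(1)],\qquad C=\frac{U'(0)}{2\Gamma(\beta)\sin(\pi\beta/2)\,\rho^{2+\beta}},\qquad s\to0 .
\end{equation}
For $m=0$ the amplitude is elementary:
\begin{equation}
C=\frac{\big[2p\sin(\pi/2p)\big]^{2+\beta}}{4p\,\Gamma(\beta)\sin(\pi\beta/2)\,\sin\!\big[\pi(2+\beta)/2p\big]} .
\label{C}
\end{equation}
At $\beta=1$ this equals the semi-Poisson value $4$ for $h=1$ and tends to the GOE value $\pi^2/6$ for $h\to\infty$.
For $h=2,3,4,5$ it gives $2.25$, $1.94$, $1.82$ and $1.77$. The SRPM values tabulated in Ref.~\cite{SZ19} are
$2.48$, $2.13$, $1.99$ and $1.91$. The two families are thus distinct, and their amplitudes differ here by less than ten percent.

\subsection{Tail of the spacing distribution}

Define the tail exponent and a reference value by
\begin{equation}
\Lambda=-\limsup_{s\to\infty}\frac{\ln G(s)}{s},\qquad
\Lambda_*=\frac{\int_0^\infty\ln(1+t)\,\dd k}{2\int_0^\infty n\,\dd k}.
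\end{equation}
The probability that a spacing exceeds $s$ is $-G'(s)$. It is monotone, so it has the same exponent $\Lambda$.
For $m=0$ an integration by parts gives $\Lambda_*=1+\beta h$, again the SRPM value.

In Appendix~\ref{app:tail} we prove three statements.
\begin{enumerate}
\item[(i)] $\Lambda\ge\Lambda_*$ for all parameters.
\item[(ii)] For $\beta=1$ the limit exists and $\Lambda=\Lambda_*$.
\item[(iii)] For each fixed $\beta h$ and $m$, $\Lambda=\Lambda_*$ for all $\beta$ outside a set of Lebesgue measure zero.
\end{enumerate}
We expect the exceptional set in (iii) to be empty, but we have not proved this.

\subsection{Flow between the GOE and Poisson limits}

\noindent{\it GOE.}
Let $m=0$, $\beta=1$ and $h\to\infty$. Then $n$ tends to the step function $\theta(1-|k|)$, and \eqref{SUV} becomes
\begin{equation}
S=\frac{\sin x}{\pi x},\qquad U=-S',\qquad V=\tfrac12\sgn x-\int_0^xS(y)\,\dd y .
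\end{equation}
This is the GOE kernel \cite{Mehta}. The difference $n-\theta=\sgn(\ln k)/(1+e^{2p|\ln k|})$ is odd in $\ln k$.
Hence the kernels, and with them all $R_l$, converge at the rate $O(h^{-2})$ on bounded sets.

\noindent{\it Semi-Poisson statistics.}
For $m=0$ and $\beta=h=1$ we have $f_d=1/2$ on $(0,M)$. Equation~\eqref{deB} below then shows that \eqref{jpdf} is
proportional to the product of the $N$ spacings. The PPM and the SRPM coincide at this point.

\noindent{\it Poisson statistics.}
Fix $\beta$ and $h$, and substitute $k=m^{-\beta h}\kappa$. With $\mu=m^{-p}$,
\begin{equation}
t=\kappa^{-2}(1+\mu^2\kappa^2)^{-\beta h},\qquad \omega\propto\kappa\,(1+\mu^2\kappa^2)^{(\beta-1)/2}.
\end{equation}
A constant factor in $\omega$ cancels from \eqref{Rl}, because $U$ and $V$ occur equally often in each term.
As $m\to\infty$, dominated convergence along the rotated contour of Appendix~\ref{app:corr} gives
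$S\to e^{-|x|}/2$ and $U,V\to\sgn(x)\,e^{-|x|}/2$ in the rescaled units. This is the kernel for $a=d=0$,
where the weight \eqref{jpdf} does not depend on the positions. All unfolded correlation functions at distinct
points therefore tend to one.

The parameter $m$ is needed for this last limit. Unlike the SRPM, the PPM does not become Poissonian when
$\beta\to0$ at fixed $h$ and $m=0$, although $\chi$ and $\Lambda_*$ tend to one.

\section{The weighted model}
\label{sec:weighted}

Following Ref.~\cite{SZ19}, let a sample be drawn with probability $c_i$ from the $i$th of finitely many blocks,
each unfolded to unit density. A block may be any PPM, or one of the elementary $h=1$ SRPMs.
All blocks have the same mean density, so
\begin{equation}
P(s)=\sum_ic_iP_i(s),\qquad \Sigma^2(L)=\sum_ic_i\Sigma_i^2(L),\qquad K(\tau)=\sum_ic_iK_i(\tau).
\end{equation}
The PPM terms are given by \eqref{K}, \eqref{Sigma} and \eqref{G}, with no upper limit on $h$.
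The compressibility of the mixture is $\sum_ic_i\chi_i$. Its tail exponent is the smallest $\Lambda_i$ with $c_i>0$.

The gap ratio of a block follows from the same kernel. In unfolded units, two consecutive spacings have the joint density
\begin{equation}
\mathcal Q(s,s')=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{[-s,s']^l}R_{l+3}(-s,0,s',y_1,\dots,y_l)\,\dd^ly .
\end{equation}
The series converges absolutely for almost all $s,s'$, because the number of levels in an interval has all
exponential moments (Appendix~\ref{app:gap}). The mean gap ratio $\bar r$ is the average of
$\min(s,s')/\max(s,s')$ over $\mathcal Q$.

By \eqref{large}, the functions \eqref{Rl} factorize when two groups of levels are moved apart. Together with the
moment bound of Appendix~\ref{app:corr}, this shows that each block is mixing. By the ergodic theorem, $r_S$ tends to
$\bar r_i$ in a long sample from block $i$. Hence
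\begin{equation}
P(r_S)\longrightarrow\sum_ic_i\,\delta(r_S-\bar r_i).
\end{equation}
The weights thus describe the inter-sample randomness, as they do in the weighted SRPM.

\section{Conclusions and beyond}

Fractional level repulsion, an exponential spacing tail and a linear number variance are compatible with exact
solvability. For $m=0$ the ensemble \eqref{jpdf} has the repulsion exponent and compressibility of the $\beta$-$h$ model
throughout $0<\beta\le1$, $h>1/2$. It has the same tail exponent in the sense of statements (i)--(iii).
This range includes the fitted values quoted in Sec.~II. In place of a growing eigenproblem or Monte Carlo sampling,
all correlations come from the three integrals \eqref{SUV}.

The PPM is a new ensemble, and we have not solved \eqref{srpm} itself. We have also not fitted it to spectra of
spin chains, so its quantitative accuracy for those systems remains to be tested. Two theoretical questions are left
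open: the removal of the exceptional set in (iii), and the construction of a random matrix ensemble with
these eigenvalues, which would give access to eigenvectors.

\appendix

\section{Positivity of the weight}
\label{app:pos}

Call $F$ \emph{admissible} if its kernel $f(x)=(2/M)\sum_{k>0}F(k)\sin kx$ satisfies $\Pf[f(x_j-x_i)]\ge0$
for all even $N$ and all $0\le x_1<\dots<x_N<M$. We show in three steps that $F_a$ and $F_d$ are admissible.

\noindent{\it Step 1: finite sums.}
Let $F=\sum_{j=1}^rw_jk/(k^2+\lambda_j^2)$, with distinct $\lambda_j>0$ and with $w_j>0$ normalized to $\sum_j w_j=1$. Then
\begin{equation}
2f(x)=\sum_jw_j\frac{\cosh\lambda_j(M/2-x)}{\cosh(\lambda_jM/2)},\qquad 0<x<M .
\label{thermal}
\end{equation}
The symmetric measure $\frac12\sum_jw_j(\delta_{\lambda_j}+\delta_{-\lambda_j})$ has $2r$ atoms. It is therefore the
spectral measure, at the first site, of a $2r\times2r$ Jacobi matrix with zero diagonal and off-diagonal entries
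$b_1,\dots,b_{2r-1}>0$. Consider the open Ising chain
\begin{equation}
H=-\frac12\sum_{j=1}^rb_{2j-1}\sigma^z_j-\frac12\sum_{j=1}^{r-1}b_{2j}\sigma^x_j\sigma^x_{j+1}.
\end{equation}
The Jordan--Wigner transformation gives $H=\frac i2\sum_jb_j\psi_j\psi_{j+1}$, with Majorana operators $\psi_j$ and
$\psi_1=\sigma_1^x$. Thus $[H,\psi_j]=i(b_{j-1}\psi_{j-1}-b_j\psi_{j+1})$, which is the Jacobi matrix up to a diagonal
change of phases. It follows that $\sigma^x_1$ is linear in free fermions with energies $\lambda_j$ and weights $w_j$.
Its imaginary-time correlator at inverse temperature $M$ is \eqref{thermal}. By Wick's theorem,
\begin{equation}
\Pf[2f(x_j-x_i)]=\frac{\Tr\big[e^{-(M-x_N+x_1)H}\sigma_1^x\,e^{-(x_N-x_{N-1})H}\sigma_1^x\cdots e^{-(x_2-x_1)H}\sigma_1^x\big]}{\Tr e^{-MH}} .
\end{equation}
In the $\sigma^z$ basis the off-diagonal entries of $-H$ are nonnegative. Every matrix in the trace therefore has
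nonnegative entries, and $F$ is admissible.

\noindent{\it Step 2: division by $k^2+m^2$.}
Let $F$ be admissible with a bounded kernel $f$. The antiperiodic Green function of $\partial_x+m$ is
\begin{equation}
\vartheta(x)=\begin{cases}c_+e^{-mx},&0<x<M,\\-c_-e^{-mx},&-M<x<0,\end{cases}\qquad c_\pm=\frac1{1+e^{\mp mM}} .
\end{equation}
The kernel of $F/(k^2+m^2)$ is $\tilde f(x'-x)=\iint\vartheta(x-y)\vartheta(x'-y')f(y'-y)\,\dd y\,\dd y'$.
De Bruijn's identity \cite{deBruijn} gives
\begin{equation}
\Pf[\tilde f(x_j-x_i)]=\int_{0\le y_1<\dots<y_N<M}\det[\vartheta(x_i-y_j)]\,\Pf[f(y_j-y_i)]\,\dd^Ny .
\label{deB}
\end{equation}
Remove the positive factors $e^{-mx_i}$ and $e^{my_j}$ from the determinant. What remains has two equal rows or
two equal columns unless the $x$'s and $y$'s alternate. In the alternating case, subtract consecutive rows and use $c_++c_-=1$.
The result is $c_+$ if $y_1<x_1$, and $(-1)^Nc_-$ if $x_1<y_1$. Since $N$ is even, $F/(k^2+m^2)$ is admissible.

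\noindent{\it Step 3: real exponents.}
For $\gamma=a$ or $d$, write $\gamma=2l-2\alpha$ with an integer $l\ge0$ and $0\le\alpha<1$. For $\alpha>0$,
Cauchy's formula in the variable $k^2$ gives
\begin{equation}
\frac{(k^2+m^2)^\alpha}{k}=\frac{m^{2\alpha}}{k}+\frac{\sin\pi\alpha}{\pi}\int_{m^2}^\infty\frac{(u-m^2)^\alpha}{u}\,\frac{k}{k^2+u}\,\dd u .
\end{equation}
For $\alpha=0$ the left side is simply $1/k$. In both cases
$F_\gamma=(k^2+m^2)^{-l}\int k\,(k^2+\lambda^2)^{-1}\nu(\dd\lambda)$ with a positive measure $\nu$ on $[0,\infty)$.

Truncate $\nu$ to a bounded interval and approximate it by finitely many atoms at $\lambda>0$. The approximants are
admissible by Steps 1 and 2. Their kernels converge pointwise on $(0,M)$ as the approximation is refined and the
truncation is removed. For $\gamma=d$ we have $l=0$, and this follows from \eqref{thermal}. For $\gamma=a$ we have $l\ge1$,
and it follows from dominated convergence in the absolutely convergent series \eqref{f}.
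Admissibility passes to pointwise limits, which completes the proof.

\section{Correlation functions}
\label{app:corr}

\noindent{\it The finite ring.}
Let $A$ and $D$ be the operators on antiperiodic functions with kernels $f_a(x-y)$ and $f_d(x-y)$.
Their Fourier multipliers are $-iF_a(k)$ and $-iF_d(k)$, so $A$ is trace class and $D$ is bounded.
Both kernels are integrable. For a bounded function $g$, let $\Xi[g]$ be the total weight of all configurations
with the extra factor $\prod_ig(x_i)$.

The product of two Pfaffians is a sum over pairs of perfect matchings, and each pair decomposes into even cycles.
Summing over cycles gives the standard identity \cite{Rains,BorodinRains}
\begin{equation}
\ln\Xi[g]=-\sum_{j\ge1}\frac{\Tr(AgDg)^j}{2j},\qquad\text{that is,}\qquad \Xi[g]^2=\det(1-AgDg),
\end{equation}
at first as a power series in $g$. The multiplier of $AD$ is $-F_aF_d=-t$. For constant $g$ the series is therefore
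$\prod_{k>0}(1+g^2t)$, which is entire. The weights are nonnegative, so the series converges for every bounded $g$.

Write $g=1+\phi$ and $\mathcal L=\left(\begin{smallmatrix}0&A\\D&0\end{smallmatrix}\right)$. Then
$\det(1-AgDg)=\det(1+\mathcal Lg)$, and
\begin{equation}
\Big\langle\prod_i[1+\phi(x_i)]\Big\rangle^2=\det(1+\mathcal K\phi),\qquad \mathcal K=(1+\mathcal L)^{-1}\mathcal L .
\label{gen}
\end{equation}
Since $\mathcal L^2=-t$, the multiplier of $\mathcal K$ is
\begin{equation}
\hat{\mathcal K}(k)=\frac{t+\mathcal L}{1+t}=\begin{pmatrix}n&-i\omega n\\-i(1-n)/\omega&n\end{pmatrix}.
\label{symbol}
\end{equation}
The lower-left entry is not trace class. However, every nonzero term in the trace expansion of \eqref{gen} contains
a trace-class entry. The identities therefore follow by truncating $D$ in Fourier space and removing the cutoff.
Expanding the square root of \eqref{gen} in $\phi$ \cite{Rains,BorodinRains} gives \eqref{Rl}, with the integrals
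\eqref{SUV} replaced by sums over the ring momenta.

\noindent{\it Estimates of the kernels.}
Fix $0<\theta_0<\pi/2p$. In the sector $0\le\arg k\le\theta_0$, the argument of $1/t$ lies in $[0,2p\theta_0]\subset[0,\pi)$.
Thus $n$ is analytic and bounded there, and
\begin{equation}
|1-n|\le c|k|^2,\qquad|\omega n|\le c|k|^\beta,\qquad|(1-n)/\omega|\le c|k| .
\end{equation}
Write \eqref{SUV} as real and imaginary parts of integrals of $e^{ikx}$, and rotate the contour to $\arg k=\theta_0$.
For $S$, use $n=1-(1-n)$ and note that the constant term contributes the purely imaginary value $i/x$.
The three bounds then give \eqref{large}.

At large $k$ we have $n=O(k^{-2p})$, $k\omega n=O(k^{-a})$ and $(1-n)/\omega=k^{-\beta}+O(k^{-\beta-2})$.
The first estimate gives the bound on $S$ in \eqref{small} for any $\eta<\min(2,2p-1)$. The second gives the behavior of $U$,
because $a>1$. The third gives that of $V$, by
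$\int_0^\infty k^{-\beta}\sin k\,\dd k=\pi/[2\Gamma(\beta)\sin(\pi\beta/2)]$.

\noindent{\it The thermodynamic limit.}
All three kernels are integrable on the line. By Poisson summation the ring kernels are $\sum_j(-1)^jS(x+jM)$, and
likewise for $U$ and $V$. As $M\to\infty$ they converge locally uniformly for $S$ and $U$, and locally in $L^1$ for $V$.

The Pfaffian \eqref{Rl} has $(2l-1)!!$ terms. In each term the factors $V$ involve disjoint pairs of variables.
Hence $R_l$ converges locally in $L^1$. For every bounded interval $I$ we also have
\begin{equation}
\int_{I^l}R_l\le(2l-1)!!\,c_I^l\le l!\,(2c_I)^l ,
\label{moments}
\end{equation}
uniformly in large $M$. The level counts thus have a uniformly bounded exponential moment. This gives tightness,
and it implies that the limiting correlation functions determine a unique point process.

\section{The gap probability}
\label{app:gap}

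Let $\mathcal K_I=\left(\begin{smallmatrix}S&U\\V&S\end{smallmatrix}\right)$ act on $I$, and let $N_I$ be the number of levels in $I$.
By \eqref{Rl} and \eqref{moments}, $\langle(1-\xi)^{N_I}\rangle^2=\det(1-\xi\mathcal K_I)$ for small $\xi$.
The restrictions of $S$ and $U$ are trace class, because their multipliers are integrable, and $V$ is bounded.
Multiplication on the left by $\left(\begin{smallmatrix}1&0\\\xi V&1\end{smallmatrix}\right)$ turns the determinant into
an ordinary Fredholm determinant,
\begin{equation}
\det(1-\xi\mathcal K_I)=\det\begin{pmatrix}1-\xi S&-\xi U\\-\xi^2VS&1-\xi S-\xi^2VU\end{pmatrix},
\label{reg}
\end{equation}
which is entire in $\xi$.

The operator $S$ preserves parity, while $U$ and $V$ reverse it. So \eqref{reg} factorizes into an (even, odd) block and
an (odd, even) block. Their determinants are equal, as one sees by transposing and using $S^T=S$, $U^T=-U$ and $V^T=-V$.
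Thus $\langle(1-\xi)^{N_I}\rangle$ equals the determinant of the first block near $\xi=0$.

The left side is a power series in $1-\xi$ with nonnegative coefficients, and it has an entire continuation.
By Pringsheim's theorem it converges everywhere. In particular, $N_I$ has all exponential moments.
Now set $\xi=1$. The operator $1-S_+$ is invertible, since $S$ is compact and $n<1$ almost everywhere.
Taking the Schur complement gives \eqref{G}.

For $\beta=1$ we have $\omega=k$, so $U=-S'$ and $V'=\delta-S$. Let $(\epsilon f)(x)=\int_0^xf$. Then
$V=\epsilon(1-S_+)$ on even functions, and $\epsilon U=-S_-$ on odd functions. The second operator in \eqref{G} is
$1-S_--\epsilon U=1$, as claimed.

\section{The tail exponent}
\label{app:tail}

The multiplier \eqref{symbol} is not Hermitian and $1-\hat{\mathcal K}$ is singular at $k=0$, so we do not appeal to
a Szeg\H{o} theorem. We keep $p$ and $m$, and hence $n$, fixed. We let $\beta$ vary, in $\omega$ only, over the complex
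strip $0<\mathrm{Re}\,\beta<2p-1$, which contains $(0,1]$. In this strip $\omega n$ is bounded and integrable, and
$(1-n)/\omega$ is bounded. The determinant $\mathcal D_\ell(\beta)=\det(1-\mathcal K_I)$, defined by \eqref{reg}, is
holomorphic there. At physical parameters it equals $G(\rho\ell)^2$.

\noindent{\it Proof of (i).}
We use the singular-value method of Avram and Parter \cite{Avram}. Let $\Pi$ be the projection on $I$, and let
$\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms. For multipliers $b\in L^\infty$ and $c\in L^1\cap L^\infty$,
\begin{equation}
\|\Pi c\Pi\|_1\le\frac{\ell}{2\pi}\int|c|\,\dd k,\qquad \|\Pi b(1-\Pi)c\Pi\|_1=o(\ell).
\label{tracenorm}
\end{equation}
To see this, write $c=c_1c_2$ with $|c_j|=|c|^{1/2}$. Then $\|\Pi c_j\|_2^2=(\ell/2\pi)\int|c|\,\dd k$, which gives the first bound.
If $\check c_j$ is the kernel of $c_j$, then
$\|(1-\Pi)c_j\Pi\|_2^2=\int\min(|x|,\ell)\,|\check c_j(x)|^2\dd x=o(\ell)$.
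Insert $\Pi+(1-\Pi)$ between $c_1$ and $c_2$. Each of the two terms is a product of Hilbert--Schmidt operators with norms
$O(\sqrt\ell)$ and $o(\sqrt\ell)$, which gives the second bound.

Let $1+T$ be the operator in \eqref{reg} at $\xi=1$. Let $\mathcal T(k)$ be the matrix obtained from it by replacing
$S$, $U$ and $V$ with their multipliers. The entries of $\mathcal T-1$ lie in $L^1\cap L^\infty$, and
\begin{equation}
\det\mathcal T=\det(1-\hat{\mathcal K})=(1-n)^2+n(1-n)=1-n ,
\end{equation}
\emph{independently of $\beta$}. Put $X=(1+T)^\dagger(1+T)-1$. Then $\|X\|=O(1)$ and $\|X\|_1=O(\ell)$.
Repeated use of \eqref{tracenorm} gives
\begin{equation}
\lim_{\ell\to\infty}\frac1\ell\Tr\varphi(X)=\int_{-\infty}^\infty\frac{\dd k}{2\pi}\,\mathrm{tr}\,\varphi(\mathcal T^\dagger\mathcal T-1)
\end{equation}
for polynomials with $\varphi(0)=0$. By uniform approximation this extends to all $\varphi$ for which $\varphi(x)/x$ is continuous.
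Choose $\varphi(x)=\ln\max(1+x,\varepsilon)$ with $0<\varepsilon<1$. Then $\ln|\mathcal D_\ell|^2\le\Tr\varphi(X)$.
Letting $\varepsilon\downarrow0$ and using monotone convergence, we obtain throughout the strip
\begin{equation}
\limsup_{\ell\to\infty}\frac{\ln|\mathcal D_\ell(\beta)|}{\ell}\le\int_{-\infty}^\infty\frac{\dd k}{2\pi}\ln(1-n)=-2\rho\Lambda_* .
\label{upper}
\end{equation}
This proves (i).

\noindent{\it Proof of (ii).}
At $\beta=1$ we have $\mathcal D_\ell=\det(1-S_+)^2$, for every $p>1$. The operator $1-S_+$ is the compression of the positive
multiplier $1-n$ to even functions on $I$. Apply Jensen's inequality to each of its eigenvectors and sum. This gives
\begin{equation}
\ln\det(1-S_+)\ge\int_{-\infty}^\infty\frac{\dd k}{2\pi}\,\ln[1-n(k)]\left[\frac\ell2+\frac{\sin k\ell}{2k}\right]=-\rho\Lambda_*\ell+o(\ell).
\label{lower}
\end{equation}
The last step uses dominated convergence, since $\ln(1-n)$ is integrable. Together with \eqref{upper}, this proves (ii).

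\noindent{\it Proof of (iii).}
For integer $\ell$, the functions $g_\ell(\beta)=\Lambda_*+\ln|\mathcal D_\ell(\beta)|/(2\rho\ell)$ are subharmonic in the strip.
They are locally uniformly bounded above, because $\ln|\mathcal D_\ell|\le\|T\|_1$ and \eqref{tracenorm} applies.
Let $g=\limsup_\ell g_\ell$. By \eqref{upper} and \eqref{lower}, $g\le0$ everywhere and $g(1)=0$.

The Brelot--Cartan theorem \cite{Ransford} states that the upper semicontinuous regularization $g^*$ of such an upper limit
is subharmonic, and that $g=g^*$ outside a polar set. Here $g^*\le0$, and $g^*$ vanishes at the interior point $\beta=1$.
The maximum principle gives $g^*\equiv0$. A polar subset of the real axis has zero length \cite{Ransford}.
Hence $g(\beta)=0$ for almost every real $\beta$ in the strip. Together with (i), this proves (iii).

\end{document}
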